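\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Optimal Locally Repairable Codes with Super-Linear Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong, Wang and Ge proved that a Vandermonde-type parity-check matrix defines an optimal $(r,\delta)$-locally repairable code (LRC) whenever its evaluation sets form a sparse hypergraph. They deduced that optimal codes of super-linear length exist for every fixed distance $d\geq 3\delta+1$.

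We give short proofs of both statements, for all symbol locality and for information locality. The criterion follows in a few lines by adding up the blocks of a codeword. The length bound follows, without the criterion, by choosing the global parity checks at random. This gives length $\Omega(q^{\delta-1}(q\log q)^{1/(\mu-1)})$, where $\mu=\lfloor (d-1)/\delta\rfloor$, which matches their bound for $\delta=2$ and exceeds it by a power of $q$ for every $\delta\geq 3$.

\medskip
\noindent{\it Keywords:} Optimal locally repairable codes, parity-check matrix, deletion method
\end{abstract}

\section{Introduction}

A distributed storage system should be able to rebuild a failed node by reading only a few others. Gopalan et al.\ \cite{GHSY} formalized this requirement through locally repairable codes (LRCs). Prakash et al.\ \cite{PKLK} extended it to $(r,\delta)$-locality, in which each repair group tolerates $\delta-1$ erasures, and proved a Singleton-type bound. Codes attaining this bound are called optimal. A basic problem is to determine how long an optimal code over $\F$ can be when $r$, $\delta$ and the distance $d$ are fixed. Throughout, let $\mu=\lfloor (d-1)/\delta\rfloor$.

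For $\delta=2$, Guruswami, Xing and Yuan \cite{GXY} obtained length $\Omega(q^{1+1/(\mu-1)})$ greedily. Building on work of Jin \cite{Jin}, Xing and Yuan \cite{XY19} related Vandermonde-type parity-check matrices to hypergraphs without short cycles. Together with a theorem of Shangguan and Tamo \cite{ST}, this gains a factor $(\log q)^{1/(\mu-1)}$. For general $\delta$, long codes were constructed by Cai et al.\ \cite{CMST} and by Cai and Schwartz \cite{CS}. Kong, Wang and Ge \cite{KWG} improved on these for $d\geq 3\delta+1$. Their main result has two parts. The first is an optimality criterion for Vandermonde-type codes (Theorems III.3 and IV.1 there). The second is the existence of optimal codes of length $\Omega(q^{\delta/2}(q\log q)^{1/(\mu-1)})$ for even $\delta$, with three variants for odd $\delta$ (Corollaries V.11 and V.12). The criterion is proved by several pages of row and column operations and a weight analysis of the resulting system. The length bound rests on the criterion and on \cite{ST}, and hence on the independence theorems of \cite{AKPSS,DLR}.

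In this paper, we prove both parts directly. For the criterion, we regard the blocks of a codeword as functions on $\F$ and add them. If the codeword has weight less than $d$, the sum vanishes, so each evaluation point in use is used at least twice. One inequality then finishes the proof. For the length bound, we need no criterion. We take a direct sum of Reed--Solomon codes, impose $d-\delta$ random checks, and delete one block from each word of small weight. This first moment argument, a relative of those in \cite{GXY,TBF}, already exceeds the bounds of \cite{KWG} for all $\delta\geq3$. To cover $\delta=2$ we must also gain the logarithmic factor. We do so with a known lemma on independent sets, which we prove in full. Apart from textbook facts, the only result used without proof is the Singleton-type bound that defines optimality.

Section \ref{sec2} fixes notation. Sections \ref{sec3} and \ref{sec4} prove the criterion for all symbol locality and for information locality. Section \ref{sec5}, which is independent of those two sections, proves the length bound. Section \ref{sec6} concludes the paper.

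\section{Preliminaries}\label{sec2}

We use the following notation.
\begin{itemize}
\item[1)] The integers $r\geq1$ and $d\geq\delta\geq2$ are fixed, and
\[
R=r+\delta-1,\qquad h=d-\delta,\qquad \mu=\left\lfloor\frac{d-1}{\delta}\right\rfloor .
\]
Implied constants depend only on $r,\delta,d$. Logarithms are natural, and $[m]=\{1,\ldots,m\}$.
\item[2)] The weight $\omega(u)$ of a vector or function $u$ is the size of its support.
\item[3)] A vector indexed by $G\subseteq\F$ is identified with a function on $\F$ that vanishes outside $G$. For such a function $u$ and a polynomial $P$, we put $\langle u,P\rangle=\sum_{a\in\F}u(a)P(a)$.
\end{itemize}
The nonsingularity of Vandermonde matrices takes the form
\begin{equation}\label{vdm}
\omega(u)\leq s\ \text{ and }\ \langle u,P\rangle=0\text{ whenever }\deg P<s\quad\Longrightarrow\quad u=0.
\end{equation}
Indeed, if $u\neq0$, take $P$ to be the product of $x-a$ over all but one of the points $a$ in its support.

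\begin{definition}[\cite{PKLK}]
A coordinate of a linear $[n,k]_q$ code $\cC$ has \emph{$(r,\delta)$-locality} if it lies in a set of at most $R$ coordinates on which every codeword has weight $0$ or at least $\delta$. The code is an \emph{$(r,\delta)_a$-LRC} if this holds for all coordinates, and an \emph{$(r,\delta)_i$-LRC} if it holds for the coordinates of some information set.
\end{definition}

By \cite{PKLK}, the minimum distance of a code of either kind satisfies
\begin{equation}\label{singleton}
d(\cC)\leq n-k+1-\left(\left\lceil k/r\right\rceil-1\right)(\delta-1),
\end{equation}
and $\cC$ is \emph{optimal} if equality holds. For the codes below, optimality reduces to a lower bound on the distance.

\begin{lem}\label{opt}
Let $\cC$ be an $[n,k]_q$ LRC of either kind with $d(\cC)\geq d$ and $k\geq k_0:=n-m(\delta-1)-h\geq1$. If $k_0\geq(m-1)r$, then $k=k_0$. If $k_0>(m-1)r$, then moreover $d(\cC)=d$ and $\cC$ is optimal.
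\end{lem}
\begin{proof}
Assume $k_0\geq(m-1)r$. If $k>(m-1)r$, then the right side of (\ref{singleton}) is at most $n-k+1-(m-1)(\delta-1)=d-(k-k_0)$. Since $d(\cC)\geq d$, we get $k=k_0$, $d(\cC)=d$ and equality in (\ref{singleton}). Otherwise $k=k_0=(m-1)r$.
\end{proof}

\begin{rem}\label{boundary}
For $n=mR$ we have $k_0=mr-h$, so the lemma gives optimality when $r>d-\delta$. In the boundary case $r=d-\delta$ it gives $k=(m-1)r$. There the convention of \cite{GXY,KWG} replaces the right side of (\ref{singleton}) by $n-k+1-\lceil k/r\rceil(\delta-1)$, which equals $d$. We likewise call the code optimal in this case if its distance is at least this value.
\end{rem}

\section{Vandermonde-type codes with all symbol locality}\label{sec3}

\subsection{Construction A}

Let $G_1,\ldots,G_m$ be $R$-subsets of $\F$, where $mr>h$. Construction A of \cite{KWG} is the code of length $n=mR$ consisting of all $c=(c_1,\ldots,c_m)$, with $c_i\in\F^{G_i}$, such that
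\begin{align}
\langle c_i,x^j\rangle&=0 &&(i\in[m],\ 0\leq j\leq\delta-2),\label{locA}\\
\textstyle\sum_{i=1}^m\langle c_i,x^j\rangle&=0 &&(\delta-1\leq j\leq d-2).\label{globA}
\end{align}
These $m(\delta-1)+h$ equations are the rows of the parity-check matrix $\mathbf H$. By (\ref{vdm}) and (\ref{locA}), every nonzero block $c_i$ has weight at least $\delta$. Hence the code is an $(r,\delta)_a$-LRC.

\subsection{Optimality of Construction A}

\begin{thm}\label{mainA}
Suppose that
\begin{equation}\label{cond}
\Big|\bigcup_{i\in S}G_i\Big|>\sum_{i\in S}\Big(|G_i|-\frac{\delta}{2}\Big)
\end{equation}
for every $S\subseteq[m]$ with $2\leq|S|\leq\mu$. Then any $d-1$ columns of $\mathbf H$ are linearly independent. Consequently, if $r\geq d-\delta$, the code is an optimal $(r,\delta)_a$-LRC.
\end{thm}

\begin{proof}
Suppose that $c$ is a nonzero codeword of weight at most $d-1$. Let $F_i$ be the support of $c_i$, and let $S=\{i:c_i\neq0\}$. Since $|F_i|\geq\delta$ for $i\in S$, we have $|S|\leq\mu$.

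The function $c_1+\cdots+c_m$ has weight at most $d-1$, and by (\ref{locA}) and (\ref{globA}) it is orthogonal to $1,x,\ldots,x^{d-2}$. By (\ref{vdm}) it is zero. So every point of $\bigcup_i F_i$ lies in at least two of the sets $F_i$. Therefore $|S|\geq2$ and
\begin{equation}\label{count}
\Big|\bigcup_{i\in S}G_i\Big|\leq\sum_{i\in S}|G_i\setminus F_i|+\frac12\sum_{i\in S}|F_i|\leq\sum_{i\in S}\Big(|G_i|-\frac{\delta}{2}\Big),
\end{equation}
contrary to (\ref{cond}). The last assertion follows from Lemma \ref{opt} and Remark \ref{boundary}.
\end{proof}

\begin{rem}
(i) Theorem III.3 of \cite{KWG} assumes $|\bigcup_{i\in S}G_i|\geq(r+\frac\delta2-1)|S|+\frac\delta2$ for the same sets $S$. The right side of (\ref{cond}) is $(r+\frac\delta2-1)|S|$, so Theorem \ref{mainA} contains that theorem.

(ii) The journal version \cite{XY22} of \cite{XY19} also treats general $\delta$ by Vandermonde matrices. As we recall it, the length obtained there is $\Omega(q^{\frac\delta2(1+\frac1{\mu-1})})$, which suggests a hypothesis like (\ref{cond}). We have not been able to consult its text. We therefore claim no priority for (\ref{cond}), and we have not compared the proof above with the one given there.

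(iii) In the boundary case $r=d-\delta$, neither hypothesis forces the distance to be exactly $d$. Let $(\delta,r,d,m)=(2,3,5,2)$, and let $G_1,G_2$ be distinct cosets of the group of fourth roots of unity in $\mathbb{F}_{13}^*$. The row space of $\mathbf H$ is then spanned by $1,x,\ldots,x^4$, so the code is an $[8,3,6]$ code. This is the reason for the words ``at least'' in Remark \ref{boundary}.
\end{rem}

\section{Vandermonde-type codes with information locality}\label{sec4}

\subsection{Construction B}

Let $1\leq v\leq r$, let $G_0$ be an $h$-subset of $\F$, and put $f=\prod_{a\in G_0}(x-a)$. Let $G_1,\ldots,G_m\subseteq\F\setminus G_0$, with $|G_i|=R$ for $i<m$ and $|G_m|=v+\delta-1$. Construction B of \cite{KWG} consists of all $c=(c_0,c_1,\ldots,c_m)$, with $c_i\in\F^{G_i}$, such that
\begin{align}
\langle c_i,x^jf\rangle&=0 &&(i\in[m],\ 0\leq j\leq\delta-2),\label{locB}\\
\textstyle\sum_{i=0}^m\langle c_i,x^j\rangle&=0 &&(0\leq j\leq h-1).\label{globB}
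\end{align}
For $i\in[m]$, the functions $c_i$ and $fc_i$ have the same support, so by (\ref{vdm}) a nonzero $c_i$ has weight at least $\delta$. By (\ref{vdm}) and (\ref{globB}), the blocks $c_1,\ldots,c_m$ determine $c_0$. Hence the code is an $(r,\delta)_i$-LRC.

\subsection{Optimality of Construction B}

An erasure pattern is a family of sets $E_i\subseteq G_i$, $0\leq i\leq m$. It is recoverable if and only if no nonzero codeword is supported in it.

\begin{thm}\label{mainB}
Given an erasure pattern, let $T=\{i\in[m]:|E_i|\geq\delta\}$. Suppose that $|E_0|+|\bigcup_{i\in T}E_i|\leq d-1$, and that (\ref{cond}) holds for every $S\subseteq T$ with $|S|\geq2$. Then the pattern is recoverable.
\end{thm}

\begin{proof}
Let $c$ be a codeword supported in the pattern, and let $S=\{i\in[m]:c_i\neq0\}$. Then $S\subseteq T$, so $\sigma=c_0+c_1+\cdots+c_m$ has weight at most $d-1$. By (\ref{locB}), (\ref{globB}) and $fc_0=0$, the function $\sigma$ is orthogonal to
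\[
1,\ x,\ \ldots,\ x^{h-1},\ f,\ xf,\ \ldots,\ x^{\delta-2}f .
\]
These polynomials have degrees $0,1,\ldots,d-2$, so $\sigma=0$ by (\ref{vdm}). Since $G_0$ is disjoint from the other sets, $c_0=0$ and $c_1+\cdots+c_m=0$. If $S\neq\emptyset$, then $|S|\geq2$ and (\ref{count}) holds as before, contrary to (\ref{cond}). Thus $c=0$.
\end{proof}

\begin{cor}\label{corB}
If (\ref{cond}) holds for every $S\subseteq[m]$ with $2\leq|S|\leq\mu$, then Construction B gives an optimal $(r,\delta)_i$-LRC of dimension $(m-1)r+v$ and distance $d$.
\end{cor}
\begin{proof}
A pattern of at most $d-1$ erasures has $|T|\leq\mu$, so it is recoverable. Apply Lemma \ref{opt} with $k_0=(m-1)r+v$.
\end{proof}

\begin{rem}
These results give Theorem IV.1 and Corollary IV.5 of \cite{KWG}, whose union inequality is (\ref{cond}) with a margin of $\delta/2$. Theorem IV.1 there states the inequality only for $S=T$, but it must be read as applying to the subsets of $T$ too. For example, let $h\geq\delta+1$ and $|G_1\cap G_2|=\delta$, and let $G_3$ be disjoint from $G_1\cup G_2$. Erase $E_1=E_2=G_1\cap G_2$ and $\delta$ points of $G_3$. The inequality of \cite{KWG} holds for $T=\{1,2,3\}$, yet the pattern supports a codeword with $c_2=-c_1\neq0$.
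\end{rem}

\section{Optimal LRCs based on random parity checks}\label{sec5}

In this section $d\geq2\delta+1$, the prime power $q$ is sufficiently large, and
\[
Q=q^{\delta-1+\frac1{\mu-1}}.
\]

\subsection{Codes from good maps}\label{ssec51}

Fix an $[R,r,\delta]_q$ Reed--Solomon code $\cL$. Given a linear map $V:\cL^m\to\F^h$, call a nonzero word $c\in\cL^m$ \emph{light} if
\[
\omega(c)+\omega(Vc)<d,
\]
and call $V$ \emph{good} if it has no light word. A good map yields optimal codes of both kinds.
\begin{itemize}
\item Its kernel is an $(r,\delta)_a$-LRC of length $mR$, dimension at least $mr-h$ and distance at least $d$. By Lemma \ref{opt} and Remark \ref{boundary}, it is optimal if $r\geq d-\delta$ and $m\geq2$.
\item Its graph $\{(c,Vc):c\in\cL^m\}$ is an $(r,\delta)_i$-LRC of distance at least $d$. For $1\leq v\leq r$, shorten it at $r-v$ coordinates of the $m$th block. The result has length $mR+h+v-r$ and dimension $(m-1)r+v$, and it is optimal by Lemma \ref{opt}.
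\end{itemize}
So we look for good maps with $m$ large.

\subsection{Good maps by deletion}\label{ssec52}

Choose a linear map $V:\cL^N\to\F^h$ uniformly at random. The \emph{block set} of a word $c$ is $\{i\in[N]:c_i\neq0\}$. Call a set \emph{bad} if it is the block set of a light word. Bad sets have at most $\mu$ elements. If $I\subseteq[N]$ contains no bad set, then the restriction of $V$ to the blocks in $I$ is good.

\begin{lem}\label{prob}
For a fixed set of $t$ blocks, $1\leq t\leq\mu$, the expected number of light words with this block set, counted up to scalars, is $O(\rho_t)$, where $\rho_t=q^{-(t-1)(\delta-1)-1}$.
\end{lem}
\begin{proof}
There are $O(1)$ possible supports. Fix one, of size $s<d$. The words of $\cL$ supported within $b\geq\delta$ given coordinates form a space of dimension $b-\delta+1$. Hence, up to scalars, $O(q^{s-t(\delta-1)-1})$ words have the fixed support. For each of them $Vc$ is uniform in $\F^h$, so $\omega(Vc)\leq d-1-s$ with probability $O(q^{d-1-s-h})=O(q^{\delta-1-s})$. The product of the two bounds is $O(\rho_t)$.
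\end{proof}

If $N\leq KQ$, the expected number of bad $t$-sets is therefore at most a constant times
\begin{equation}\label{expected}
N^t\rho_t\leq NK^{t-1}q^{-\frac{\mu-t}{\mu-1}}.
\end{equation}

\begin{thm}\label{power}
There is a good map with $m=\Omega(Q)$.
\end{thm}
\begin{proof}
Let $N=\lfloor KQ\rfloor$ with $0<K<1$. By (\ref{expected}), the expected number of bad sets is $O(N/q+NK)$. This is at most $N/2$ if $K$ is a small enough constant. Fix $V$ with at most $N/2$ bad sets, and delete one block from each of them.
\end{proof}

For $\delta\geq3$ we have $\delta-1>\delta/2$, so these codes are already longer than those of \cite{KWG}. The next subsection is needed to match \cite{KWG} only when $\delta=2$, although it applies to every $\delta$.

\subsection{The logarithmic factor}

A hypergraph is \emph{linear} if distinct edges share at most one vertex. A \emph{triangle} consists of three edges whose pairwise intersections are three distinct single vertices. A set of vertices is \emph{independent} if it contains no edge.

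The next lemma is not new. It is a form of the theorem of Ajtai et al.\ \cite{AKPSS}; see also \cite{DLR,VW}. Its proof combines the sampling rule of Dhawan et al.\ \cite{DLMVY} with the entropy analysis of Dhawan \cite{Dh}, which goes back to Johansson. Closely related arguments appear in \cite{Mar,TF}.

\begin{lem}\label{indep}
Let $0<p<1/2$. A linear triangle-free $\mu$-uniform hypergraph with $M$ vertices and $L$ edges has an independent set of size at least
\[
Mp-\frac{2Lp^{\mu}}{\log(1/(2p))}.
\]
\end{lem}

\begin{proof}
Give each vertex $u\in[M]$ the value $w(u)=p$, and process the vertices in increasing order. At step $i$, put $\pi=w(i)$ if $w(i)\leq1/2$, and $\pi=0$ otherwise. Say that $i$ \emph{threatens} $u$ if $i<u$ are the two largest vertices of an edge whose other vertices have all been selected.
\begin{itemize}
\item With probability $\pi$, select $i$, set $w(i)=1$, and set $w(u)=0$ for each threatened $u$.
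\item Otherwise set $w(i)=0$, and divide $w(u)$ by $1-\pi$ for each threatened $u$.
\end{itemize}
The selected set is independent, since the largest vertex of an edge has value $0$ once the others are selected. Given the past, step $i$ does not increase the mean of $w(i)$, and it preserves the mean of every other value.

For an edge $e$, let $X_e$ be the product of the values on $e$ just before its second largest vertex is processed. Given the past, each earlier step $j$ can change at most one factor of this product. Indeed, its threats come from edges other than $e$. If $j\in e$, it threatens no vertex of $e$, by linearity. If $j\notin e$, threatening two vertices of $e$ would require a triangle. Hence $\E X_e\leq p^\mu$.

Let $W_u$ be the value of $u$ just before step $u$. Then $\E W_u=p$, and either $W_u=0$ or $W_u\geq p$. Put $\phi(x)=x\log(x/p)$ and $\phi(0)=0$. When $i$ threatens $u$ through $e$, the conditional expected increase of $\phi(w(u))$ is
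\[
w(u)\log\frac1{1-\pi}\leq2w(u)w(i)=2X_e .
\]
Each edge gives at most one threat and $\phi(p)=0$, so $\sum_u\E\phi(W_u)\leq2Lp^\mu$. Finally, $\phi(W_u)\geq0$, and $\phi(W_u)\geq W_u\log(1/(2p))$ when $W_u>1/2$. Therefore
\[
\Pr[u\text{ is selected}]=p-\E\big[W_u\mathbf 1_{W_u>1/2}\big]\geq p-\frac{\E\phi(W_u)}{\log(1/(2p))}.
\]
Summing over $u$ proves the lemma.
\end{proof}

Following the strategy of \cite{DLR,ST}, we now take slightly more blocks and apply the lemma to the largest bad sets.

\begin{thm}\label{logthm}
If $\mu\geq3$, there is a good map with $m=\Omega(Q(\log q)^{1/(\mu-1)})$.
\end{thm}

\begin{proof}
Let $K=q^{1/\mu^2}$ and $N=\lfloor KQ\rfloor$, and choose $V$ at random. Call the following objects \emph{obstacles}:
\begin{itemize}
\item[(a)] bad sets of size less than $\mu$;
\item[(b)] pairs of distinct bad $\mu$-sets sharing at least two blocks;
\item[(c)] triangles of bad $\mu$-sets.
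\end{itemize}
By (\ref{expected}), the expected number of type (a) is $O(NK^{\mu-2}q^{-1/(\mu-1)})=o(N)$. In (b) and (c), each set has a block lying in none of the other sets; for (c) this uses $\mu\geq3$. Words with these block sets are thus linearly independent, so their images under $V$ are independent random vectors. By Lemma \ref{prob}, the expected number of types (b) and (c) is
\[
O\big(N^{2\mu-2}\rho_\mu^2+N^{3\mu-3}\rho_\mu^3\big)=O(K^{3\mu-3})=O(q^{2/3})=o(N).
\]
By (\ref{expected}) and Markov's inequality, we can fix $V$ with at most $N/2$ obstacles and at most $BNK^{\mu-1}$ bad $\mu$-sets, where $B$ is a constant.

Delete one block from each obstacle. At least $N/2$ blocks remain, and the bad sets among them form a linear triangle-free $\mu$-uniform hypergraph. Apply Lemma \ref{indep} with $p=\eta K^{-1}(\log q)^{1/(\mu-1)}$, where $\eta^{\mu-1}=1/(16\mu^2B)$. For large $q$ we have $\log(1/(2p))\geq(\log q)/(2\mu^2)$. We obtain a set of at least
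\[
Np\Big(\frac12-4\mu^2B\eta^{\mu-1}\Big)=\frac{Np}{4}=\Omega\big(Q(\log q)^{1/(\mu-1)}\big)
\]
blocks that contains no bad set.
\end{proof}

\subsection{Optimal LRCs with super-linear length}

\begin{thm}\label{length}
Fix $\delta\geq2$, $d\geq3\delta+1$ and $1\leq v\leq r$. For every sufficiently large prime power $q$, there is an optimal $(r,\delta)_i$-LRC over $\F$ with distance exactly $d$, dimension congruent to $v$ modulo $r$, and length
\[
n=\Omega\big(q^{\delta-1}(q\log q)^{\frac1{\mu-1}}\big).
\]
If $r\geq d-\delta$, there is also an optimal $(r,\delta)_a$-LRC with distance exactly $d$ whose length is divisible by $R$ and satisfies the same bound.
\end{thm}

\begin{proof}
By Theorem \ref{logthm}, there is a good map $V$ with $m=\Theta(Q(\log q)^{1/(\mu-1)})$. The codes of Section \ref{ssec51} have all the stated properties, except that in the boundary case $r=d-\delta$ the kernel might have distance greater than $d$.

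In that case we plant a word of weight $d$. Add two new blocks, and fix a word $z$ supported on them with block weights $\delta$ and $r$. This is possible because $\cL$ has words of every weight from $\delta$ to $R$. Extend $V$ to the new blocks by a uniformly random linear map vanishing at $z$. Call a nonzero word in the new kernel \emph{short} if its weight is less than $d$. The part of a short word on the new blocks is nonzero, as $V$ was good, and its weight is too small for it to be a multiple of $z$. For any fixed word with such a part, the image is uniform, so the count of Lemma \ref{prob} applies.

Up to scalars, the expected number of short words is thus $O(\sum_{t\leq\mu}m^{t-1}\rho_t)=O(\log q)$, and the expected number supported on the new blocks alone is $O(1/q)$. By Markov's inequality, some extension has $O(\log q)$ short words up to scalars, each of which meets an old block. Delete one old block from each. The remaining kernel contains $z$ and has distance exactly $d$. It is optimal by Lemma \ref{opt} and Remark \ref{boundary}.
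\end{proof}

Table \ref{tab} compares Theorem \ref{length} with Corollaries V.11 and V.12 of \cite{KWG}, which have the same hypotheses. Each of their four bounds is $O(q^{\delta/2}(q\log q)^{1/(\mu-1)})$. Theorem \ref{length} therefore implies all of them, and gains a factor of order at least $q^{\delta/2-1}$.

\begin{table}[h]
\caption{Orders of the lengths of optimal $(r,\delta)$-LRCs for $\mu\geq3$}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
Conditions & Length & Source\\
\midrule
$\delta$ even & $q^{\delta/2}(q\log q)^{1/(\mu-1)}$ & \cite{KWG}\\
$\delta$ odd, $\mu$ even & $q^{\delta/2}(q\log q)^{1/(2\mu-2)}$ & \cite{KWG}\\
$\delta$ odd, $\mu>3$ odd & $q^{\delta/2}(q\log q)^{1/(2\mu-4)}$ & \cite{KWG}\\
$\delta$ odd, $\mu=3$ & $q^{(\delta+1)/2}$ & \cite{KWG}\\
\midrule
all $\delta\geq2$ & $q^{\delta-1}(q\log q)^{1/(\mu-1)}$ & Theorem \ref{length}\\
\bottomrule
\end{tabular}
\end{table}

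\begin{rem}
The codes of Theorem \ref{length} are not explicit and need not be of Vandermonde type. The hypergraph existence theorem of \cite{KWG} is bypassed rather than reproved. For $\mu=3$, \cite{KWG} also gives explicit codes of length $q^{\lfloor\delta/2\rfloor+1-o(1)}$ by inserting hypergraphs of Alon and Shapira into the criterion. Theorem \ref{mainA} and Corollary \ref{corB} apply to these hypergraphs as well. The explicit codes are longer than ours when $\delta=2$, where they go back to \cite{XY19}, and shorter when $\delta\geq3$.
\end{rem}

\section{Conclusions}\label{sec6}

The optimality criterion of \cite{KWG} comes down to the fact that the blocks of a codeword of small weight sum to zero. The length bounds of \cite{KWG} can be obtained without the criterion, and random global checks replace the factor $q^{\delta/2}$ by $q^{\delta-1}$.

A gap remains. For all symbol locality, Zhou and Cao \cite{ZC}, extending \cite{GXY,CMST}, prove the upper bound $n=O(q^{(d-\delta)/\lfloor\mu/2\rfloor-1})$. Its exponent tends to $2\delta-1$ as $d$ grows, while ours tends to $\delta-1$. It would be interesting to narrow this gap, and to decide whether Construction A can attain the length in Theorem \ref{length}.

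\end{document}
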